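\documentclass[a4paper,10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}

\title[Gaussian rotations and Wiener-It\^o chaos]
{Gaussian rotations and Wiener-It\^o chaos in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Maas's Wiener-It\^o isomorphism between
symmetric radonifying operators and Gaussian chaoses, for every Banach
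space and all $1\leq p<\infty$. No decoupling inequality is used.
Rotating a pair of Gaussian vectors shows that a centred polynomial and
its derivative have comparable $L^p$-norms, and the isomorphism follows
by differentiating $m$ times. The same rotation supplies the
Kahane-Khintchine inequalities needed along the way. Maas's two-sided
estimates for multiple stochastic integrals and for the Malliavin
derivative on a chaos follow at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be an isonormal Gaussian process on a Hilbert space $H$. The
Wiener-It\^o isometry $\Phi_m$ identifies the $m$-th symmetric tensor
power of $H$ with the $m$-th chaos of $W$ \cite{Ja97,Nu06}. Maas
\cite{Ma10} found the form which this result takes for random variables
with values in an arbitrary Banach space $E$. The tensor power has to be
replaced by the space $\g^{\odot m}(H,E)$ of symmetric iterated
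$\g$-radonifying operators. His theorem \cite[Theorem 3.2]{Ma10} says
that $\Phi_m\ot I$ carries this space onto the $E$-valued chaos
$\cH_m(E)$, and that for $1\leq p<\infty$
\begin{equation}\label{eq:introWI}
 \|(\Phi_m\ot I)T\|_{L^p(\Om;E)}\eqsim_{m,p}\|T\|_{\g^m(H,E)},
 \qquad T\in\g^{\odot m}(H,E).
\end{equation}
It has two companions: a version for multiple stochastic integrals
\cite[Theorem 4.2]{Ma10}, and the estimate
\begin{equation}\label{eq:introD}
 \|DF\|_{L^p(\Om;\g(H,E))}\eqsim_{m,p}\|F\|_{L^p(\Om;E)},
 \qquad F\in\cH_m(E),
\end{equation}
for the Malliavin derivative \cite[Theorem 5.3]{Ma10}. In this note we
derive all three, in full generality, from one elementary lemma.

In \cite{Ma10} the work is done by two decoupling theorems, for
symmetric and for tetrahedral chaoses, which are quoted together with
the Kahane-Khintchine inequalities. The shortest route to these theorems
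that we know of in the literature goes back to Kwapie\'n \cite{Kw87} and
Arcones and Gin\'e \cite{AG93}; see \cite{dlPG99} for the general
theory. One takes $m$ independent copies of $W$. One inequality then
comes from a polarisation formula with $m$ random signs, and the other
from computing the conditional expectation of the decoupled chaos given
the sum of the copies. When diagonal terms are present, both identities
have to be established for multivariate Hermite polynomials.
Alternatively, one can reduce to the tetrahedral case by infinite
divisibility, as in the work of Adamczak, Lata{\l}a and Meller
\cite{ALM21}.

The present proof needs neither these identities nor this reduction. We
establish \eqref{eq:introD} first, and for \emph{every} centred
polynomial of degree at most $m$, so that the structure of a chaos plays
no role. If $f$ is such a polynomial and $X,Y$ are independent standard
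Gaussian vectors, then
\[
 v(\theta)=f(X\cos\theta+Y\sin\theta)
\]
is a trigonometric polynomial, and the $L^p$-norms of $v(\theta)$ and
$v'(\theta)$ do not depend on $\theta$. Integrating $v'$ gives one half
of \eqref{eq:introD}, and differentiating the Fourier expansion of $v$
gives the other. The $m$-th derivative of $F=(\Phi_m\ot I)T$ is the
constant $\sqrt{m!}\,T$, and the earlier derivatives are centred. Thus
\eqref{eq:introWI} is the chain
\[
 \|F\|_p\eqsim_{m,p}\|DF\|_p\eqsim_{m,p}\cdots\eqsim_{m,p}
 \|D^mF\|_p=\sqrt{m!}\,\|T\|_{\g^m(H,E)}.
\]
All that these estimates use about the Hermite polynomials is that
$H_0=1$, and that for $m\geq1$ the polynomial $H_m$ is centred and has
derivative $H_{m-1}$.

The ingredients are known. The rotation argument, inequality
\eqref{eq:MP} below and its application to Gaussian concentration are
due to Maurey and Pisier \cite{Pi86}. Eskenazis and Ivanisvili
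\cite[Section 2]{EI20} used the same rotation to prove the converse
inequality \eqref{eq:B} for scalar polynomials, with the better constant
$m$. For vector-valued multilinear polynomials \eqref{eq:B} is, with a
constant $O(m)$, an inequality of O'Donnell and Zhao \cite{OZ16}.
Adamczak and Wolff \cite{AW15} iterated inequalities of type
\eqref{eq:MP} to bound moments from above. Finally, the idea of iterating
a two-sided estimate for $D$ appears in \cite[Theorem 6.11]{Ma10}. There
it rests on the vector-valued Meyer inequalities \cite{Pi88}, and is
therefore confined to UMD spaces and $1<p<\infty$. Our contribution is
the observation that the two rotation inequalities together can take the
place of Meyer's inequalities, in every Banach space and also for $p=1$,
and that this removes decoupling from the proofs of all three theorems.

Section \ref{sec:prel} contains the rotation lemma and the definition of
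the $\g$-norms. The isomorphism is proved in Section \ref{sec:chaos}
(Theorem \ref{thm:WI}), and its companions in Sections \ref{sec:int} and
\ref{sec:D}. Every inequality on which they depend is proved below. We
quote only the scalar $L^2$-theory and the basic facts underlying the
definitions of $\g(H,E)$ and $D$.

\section{Preliminaries}\label{sec:prel}

Throughout, $E$ is a real Banach space, $H$ is a real separable Hilbert
space with inner product $[\cdot,\cdot]$, and $1\leq p<\infty$. We write
$\|Z\|_p=(\E\|Z\|^p)^{1/p}$ for a random variable $Z$ with values in any
Banach space. The constants implicit in $\eqsim$ depend on the
subscripts only. In particular they never depend on the Banach space or
on the number of variables.

\subsection{Gaussian rotations}

Let $X$ and $Y$ be independent standard Gaussian vectors in $\R^n$, and
let $\g$ be a real standard Gaussian variable. For $f:\R^n\to E$ we write
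$f'(x)y=\sum_j y_j\,\partial_jf(x)$.

\begin{lem}\label{lem:rot}
Let $f:\R^n\to E$ be a $C^1$-function whose derivative has polynomial
growth. Then
\begin{equation}\label{eq:MP}
 \|f(X)-\E f(X)\|_p\leq\frac\pi2\,\|f'(X)Y\|_p.
\end{equation}
If $f$ is a polynomial of degree at most $m$, then also
\begin{equation}\label{eq:B}
 \|f'(X)Y\|_p\leq m(m+1)\,\|f(X)\|_p.
\end{equation}
\end{lem}

\begin{proof}
Put $X_\theta=X\cos\theta+Y\sin\theta$ and
$Y_\theta=-X\sin\theta+Y\cos\theta$. The function $v(\theta)=f(X_\theta)$
has derivative $v'(\theta)=f'(X_\theta)Y_\theta$. Since
$(X_\theta,Y_\theta)$ has the same law as $(X,Y)$, for all $\theta$ we
have
\[
 \|v(\theta)\|_p=\|f(X)\|_p,\qquad \|v'(\theta)\|_p=\|f'(X)Y\|_p.
\]
By the inequalities of Jensen and Minkowski,
\[
 \|f(X)-\E f(X)\|_p\leq\|f(X)-f(Y)\|_p
 =\Big\|\int_0^{\pi/2}v'(\theta)\,d\theta\Big\|_p
 \leq\frac\pi2\,\|f'(X)Y\|_p.
\]
If $f$ is a polynomial of degree at most $m$, then
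$v(\theta)=a_0+\sum_{k=1}^m(a_k\cos k\theta+b_k\sin k\theta)$. The
coefficients $b_k=\frac1\pi\int_0^{2\pi}v(\theta)\sin k\theta\,d\theta$
satisfy $\|b_k\|_p\leq2\|f(X)\|_p$, so \eqref{eq:B} follows from
$f'(X)Y=v'(0)=\sum_{k=1}^m kb_k$.
\end{proof}

As the $\g$-norms are defined by second moments, for $p\neq2$ we also
need the Gaussian Kahane-Khintchine inequalities. We include their
familiar derivation from \eqref{eq:MP} (cf.\ \cite{Pi86}).

\begin{cor}\label{cor:KK}
Every linear map $S:\R^n\to E$ satisfies $\|SX\|_p\eqsim_p\|SX\|_2$.
\end{cor}

\begin{proof}
By mollification, $x\mapsto\|Sx\|$ is a uniform limit of smooth real
functions $f$ with $|\nabla f|\leq\|S\|$. For these we have
$\|f'(X)Y\|_p\leq\|S\|\,\|\g\|_p$, so \eqref{eq:MP} gives in the limit
\[
 \|SX\|_1\leq\|SX\|_p\leq\|SX\|_1+\frac\pi2\,\|\g\|_p\,\|S\|.
\]
Moreover,
$\|S\|\,\|\g\|_1=\sup_{\|x^*\|\leq1}\E|\langle SX,x^*\rangle|\leq\|SX\|_1$.
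Hence $\|SX\|_p\eqsim_p\|SX\|_1$ for every $p$, including $p=2$.
\end{proof}

\subsection{Iterated $\g$-radonifying norms}

The space $\g(H,E)$ is the completion of the finite rank operators
$H\ot E$ in the norm $\|\sum_j\g_jTu_j\|_2$. Here $(\g_j)$ is a sequence
of independent standard Gaussian variables and $(u_j)$ is an orthonormal
basis of $H$, the choice of which is immaterial; see \cite{vN10}.
Following \cite{Ma10} we put
\[
 \g^0(H,E)=E,\qquad \g^{k+1}(H,E)=\g(H,\g^k(H,E)).
\]
By induction, the algebraic tensor product $H^{\ot m}\ot E$ is dense in
$\g^m(H,E)$. Each of its elements $T$ lies in $K^{\ot m}\ot E$ for some
finite-dimensional subspace $K\subset H$. If we regard $T$ as an
$m$-linear map, the definition of the norm reads
\begin{equation}\label{eq:norm}
 \|T\|_{\g^m(H,E)}=\|T(Y_1,\ldots,Y_m)\|_2,
\end{equation}
where $Y_1,\ldots,Y_m$ are independent standard Gaussian vectors in $K$.

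This norm is unchanged by permutations of the arguments of $T$. The
average $P_\odot$ over all permutations therefore extends to a
contractive projection on $\g^m(H,E)$, whose range is denoted by
$\g^{\odot m}(H,E)$. Its dense subspace $P_\odot(H^{\ot m}\ot E)$
consists of the finite sums
\begin{equation}\label{eq:T}
 T=\sum_r h_r^{\ot m}\ot x_r,\qquad \|h_r\|=1,\quad x_r\in E.
\end{equation}
Indeed, the powers $h^{\ot m}$, $h\in K$, span the symmetric tensors in
$K^{\ot m}$: a symmetric tensor $\phi$ orthogonal to all of them
vanishes, because $m!\,\phi$ is the $m$-th derivative of
$h\mapsto[\phi,h^{\ot m}]$.

\section{The Wiener-It\^o isomorphism in Banach spaces}\label{sec:chaos}

Let $W:H\to L^2(\Om)$ be an isonormal Gaussian process. As in
\cite{Ma10,Nu06}, the Hermite polynomials are normalised so that
$e^{tx-t^2/2}=\sum_{m\geq0}t^mH_m(x)$. Thus
\begin{equation}\label{eq:Hermite}
 H_0=1,\qquad H_m'=H_{m-1},\qquad \E H_m(\g)=0\qquad(m\geq1).
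\end{equation}
Let $\cH_m^0(E)$ be the linear span of the random variables
$H_m(W(h))\,x$ with $\|h\|=1$ and $x\in E$. The chaos $\cH_m(E)$ is its
closure in $L^2(\Om;E)$, or equivalently the closure of
$\cH_m(\R)\ot E$.

The scalar Wiener-It\^o isometry $\Phi_m$, from the $m$-th symmetric
Hilbert tensor power of $H$ onto $\cH_m(\R)$, acts as follows (see
\cite[Chapters 3 and 4]{Ja97} or \cite[Section 1.1]{Nu06}). If $(u_j)$ is
any orthonormal system and $j$ occurs $m_j$ times among
$i_1,\ldots,i_m$, then
\[
 \Phi_mP_\odot(u_{i_1}\ot\cdots\ot u_{i_m})
 =\frac1{\sqrt{m!}}\prod_j m_j!\,H_{m_j}(W(u_j)).
\]
We shall use only the two extreme cases
\begin{align}
 \Phi_m(h^{\ot m})&=\sqrt{m!}\,H_m(W(h)),\qquad\|h\|=1,\label{eq:diag}\\
 \sqrt{m!}\,\Phi_mP_\odot(u_1\ot\cdots\ot u_m)&=W(u_1)\cdots W(u_m).
 \label{eq:offdiag}
\end{align}

By a \emph{polynomial in $W$} of degree at most $m$ we mean a random
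variable $F=f(X)$, where $X=(W(u_1),\ldots,W(u_n))$ for some orthonormal
$u_1,\ldots,u_n$ and $f:\R^n\to E$ is a polynomial of degree at most $m$.
Its Malliavin derivative is the $\g(H,E)$-valued polynomial
\begin{equation}\label{eq:D}
 DF=\sum_{j=1}^n u_j\ot\partial_jf(X).
\end{equation}
By the chain rule this does not depend on the representation of $F$, and
\begin{equation}\label{eq:DH}
 D\big(H_m(W(h))\,x\big)=H_{m-1}(W(h))\,h\ot x,
 \qquad \|h\|=1,\quad m\geq1.
\end{equation}

\begin{prop}\label{prop:D}
If $F$ is an $E$-valued polynomial in $W$ of degree at most $m$ and
$\E F=0$, then
\[
 \|DF\|_{L^p(\Om;\g(H,E))}\eqsim_{m,p}\|F\|_{L^p(\Om;E)}.
\]
\end{prop}

\begin{proof}
By definition $\|DF\|_{\g(H,E)}^2=\E_Y\|f'(X)Y\|^2$. Applying Corollary
\ref{cor:KK} for fixed $X$ and integrating, we get
$\|DF\|_p\eqsim_p\|f'(X)Y\|_p$. Now use Lemma \ref{lem:rot}.
\end{proof}

We come to the main result, which is \cite[Theorem 3.2]{Ma10}.

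\begin{thm}\label{thm:WI}
For every Banach space $E$, every $m\geq1$ and every $1\leq p<\infty$,
the map $\Phi_m\ot I$ extends to an isomorphic embedding of
$\g^{\odot m}(H,E)$ into $L^p(\Om;E)$. The extension does not depend on
$p$, its range is $\cH_m(E)$, and
\[
 \|(\Phi_m\ot I)T\|_{L^p(\Om;E)}\eqsim_{m,p}\|T\|_{\g^m(H,E)},
 \qquad T\in\g^{\odot m}(H,E).
\]
In particular, all these $L^p$-norms are equivalent on $\cH_m(E)$.
\end{thm}

\begin{proof}
Let $T$ be as in \eqref{eq:T}. For $0\leq k\leq m$ consider the
$\g^k(H,E)$-valued polynomial
\[
 F_k=\sum_r H_{m-k}(W(h_r))\,h_r^{\ot k}\ot x_r.
\]
Then $F_m=T$, and $\sqrt{m!}\,F_0=(\Phi_m\ot I)T$ by \eqref{eq:diag}. For
$k<m$ we have $\E F_k=0$ by \eqref{eq:Hermite} and $DF_k=F_{k+1}$ by
\eqref{eq:DH}. Proposition \ref{prop:D}, applied in the Banach spaces
$\g^k(H,E)$, gives
\[
 \|F_0\|_p\eqsim_{m,p}\|F_1\|_p\eqsim_{m,p}\cdots\eqsim_{m,p}\|F_m\|_p
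 =\|T\|_{\g^m(H,E)}.
\]
The map and the estimate extend to $\g^{\odot m}(H,E)$ by density. The
extensions for different $p$ agree, since $L^p$-convergence implies
convergence in probability. For $p=2$ the range is closed and contains
$\cH_m^0(E)$ as a dense subspace, so it equals $\cH_m(E)$.
\end{proof}

\begin{rem}
The moment form of the decoupling theorem is a by-product of the method.
With $T$ as in \eqref{eq:T} and $Y_1,\ldots,Y_m$ independent standard
Gaussian vectors in the span of the $h_r$, independent of $W$, put
\[
 G_k=\sum_rH_{m-k}(W(h_r))\,[h_r,Y_1]\cdots[h_r,Y_k]\,x_r.
\]
Lemma \ref{lem:rot}, applied for fixed $Y_1,\ldots,Y_k$, shows that
$\|G_k\|_p\eqsim_m\|G_{k+1}\|_p$ for $k<m$. Hence
$\|(\Phi_m\ot I)T\|_p\eqsim_m\|T(Y_1,\ldots,Y_m)\|_p$. The classical
methods give better constants as $m\to\infty$, and they also compare
tails \cite{dlPG99,Kw87}. Neither refinement enters the three theorems
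considered here.
\end{rem}

\section{Multiple stochastic integrals in Banach spaces}\label{sec:int}

Suppose now that $H=L^2(M,\mu)$, where $\mu$ is $\sigma$-finite and has
no atoms, and write $W(A)=W(\one_A)$. The space $\cE_m(E)$ of tetrahedral
simple functions is spanned by the functions
$\one_{A_1\times\cdots\times A_m}\,x$, where $x\in E$ and
$A_1,\ldots,A_m$ are pairwise disjoint sets of finite measure. We
identify such a function with the element
$\one_{A_1}\ot\cdots\ot\one_{A_m}\ot x$ of $\g^m(H,E)$. The multiple
integral $I_m$ is the linear map on $\cE_m(E)$ with
\[
 I_m(\one_{A_1\times\cdots\times A_m}\,x)=W(A_1)\cdots W(A_m)\,x.
\]
From the scalar theory we recall that $\cE_m(\R)$ is dense in $L^2(M^m)$
\cite[Section 1.1.2]{Nu06}. The next result is
\cite[Theorem 4.2]{Ma10}.

\begin{thm}\label{thm:int}
For $m\geq1$ and $1\leq p<\infty$, the map $I_m$ has a unique bounded
extension $I_m:\g^m(H,E)\to L^p(\Om;E)$. Its range is $\cH_m(E)$, and
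every $F\in\g^m(H,E)$ satisfies
\begin{enumerate}[(i)]
\item $I_mF=I_mP_\odot F$;
\item $\|I_mF\|_{L^p(\Om;E)}\eqsim_{m,p}\|P_\odot F\|_{\g^m(H,E)}
 \leq\|F\|_{\g^m(H,E)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Indicators of disjoint sets are orthogonal, so \eqref{eq:offdiag} shows
that
\[
 I_m=\sqrt{m!}\,(\Phi_m\ot I)P_\odot\qquad\text{on }\cE_m(E).
\]
By Theorem \ref{thm:WI} the right-hand side is a bounded operator on
$\g^m(H,E)$ with all the stated properties. For uniqueness, note that
\eqref{eq:norm} gives
$\|\phi\ot x\|_{\g^m(H,E)}=\|\phi\|_{L^2(M^m)}\|x\|$ for
$\phi\in H^{\ot m}$ and $x\in E$. By the scalar density result, the
closure of $\cE_m(E)$ therefore contains $H^{\ot m}\ot E$, and so it is
all of $\g^m(H,E)$.
\end{proof}

\section{The Malliavin derivative on a chaos}\label{sec:D}

We return to a general Hilbert space $H$. Formula \eqref{eq:D} also
defines $DF$ when $f$ is smooth, takes values in a finite-dimensional
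subspace of $E$, and has polynomially growing derivatives of all orders.
By Gaussian integration by parts this operator is closable from
$L^p(\Om;E)$ to $L^p(\Om;\g(H,E))$ (see \cite[Section 3]{MvN08}), and
$\dD^{1,p}(\Om;E)$ is by definition the domain of its closure. It remains
to pass to the limit in Proposition \ref{prop:D} to obtain
\cite[Theorem 5.3]{Ma10}.

\begin{thm}\label{thm:D}
For $m\geq1$ and $1\leq p<\infty$, every $F\in\cH_m(E)$ belongs to
$\dD^{1,p}(\Om;E)$, its derivative lies in $\cH_{m-1}(\g(H,E))$, and
\[
 \|DF\|_{L^p(\Om;\g(H,E))}\eqsim_{m,p}\|F\|_{L^p(\Om;E)}.
\]
\end{thm}

\begin{proof}
Choose $F^{(j)}\in\cH_m^0(E)$ converging to $F$ in $L^2$, and hence in
$L^p$ by Theorem \ref{thm:WI}. The derivatives $DF^{(j)}$ lie in
$\cH_{m-1}^0(\g(H,E))$ by \eqref{eq:DH}, and they form a Cauchy sequence
in both $L^2$ and $L^p$ by Proposition \ref{prop:D}. Thus
$F\in\dD^{1,p}(\Om;E)$ and $DF=\lim_jDF^{(j)}\in\cH_{m-1}(\g(H,E))$. The
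estimate of Proposition \ref{prop:D} persists in the limit.
\end{proof}

\begin{rem}
In UMD spaces and for $1<p<\infty$ the ratio $\|DF\|_p/\|F\|_p$ on
$\cH_m(E)$ is of order $\sqrt m$, with constants depending on $p$ and $E$
\cite[Remark 5.4]{Ma10}. The rotation also identifies the best upper
bound valid in all Banach spaces. Take $p=2$, so that
$\|DF\|_2=\|v'(0)\|_2$ in the notation of Lemma \ref{lem:rot}. As in
\cite{EI20} one may use Bernstein's inequality
$\|t'\|_\infty\leq m\|t\|_\infty$ for real trigonometric polynomials $t$
of degree at most $m$. Applied to
$t(\theta)=\langle v(\theta),\xi\rangle$, where $\xi$ is a functional
norming $v'(0)$ in the $E$-valued $L^2$-space, it gives
$\|DF\|_2\leq m\|F\|_2$.

If $\dim H=\infty$, the constant $m$ is optimal. Let $E$ be the space of
continuous functions on the set of orthonormal pairs $(a,b)$ in $\R^n$,
$n\geq2$, and put
\[
 f(x)(a,b)=\operatorname{Im}\big(([x,a]+i[x,b])^m\big).
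\]
This polynomial is harmonic and $m$-homogeneous, so
$(\Delta-x\cdot\nabla)f=-mf$ and $F=f(X)$ belongs to $\cH_m(E)$. Clearly
$\|f(x)\|\leq|x|^m$. Let $y^\perp$ be the component of $y$ orthogonal to
$x$. Choosing $a=x/|x|$ and $b=y^\perp/|y^\perp|$ we find
$\|f'(x)y\|\geq m|x|^{m-1}|y^\perp|$. Therefore
\[
 \frac{\|DF\|_2^2}{\|F\|_2^2}
 \geq\frac{m^2(n-1)\,\E|X|^{2m-2}}{\E|X|^{2m}}
 =\frac{m^2(n-1)}{n+2m-2},
\]
which tends to $m^2$ as $n\to\infty$.
\end{rem}

\end{document}
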